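\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\Dp}{\Delta_\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[A short proof of the cscK estimates]{A short proof of the a priori
estimates for constant scalar curvature K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Cheng that the entropy of a
constant scalar curvature K\"ahler metric controls all derivatives of its
potential. The bounds on the potential and on the metric come from two
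applications of the maximum principle and one integral estimate. We also show
directly that a $C^0$ bound on the potential controls the entropy.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a priori estimates for constant scalar curvature K\"ahler
(cscK) metrics. Let $(M,\omega_0)$ be a compact connected K\"ahler manifold of
dimension $n$, scaled so that $\int_M\omega_0^n=1$, and let
\[
\cH=\{\varphi\in C^\infty(M):\ \omega_\varphi=\omega_0+\ddb\varphi>0,\
\sup_M\varphi=0\}.
\]
For K\"ahler--Einstein metrics it has been known since Yau's work \cite{Yau}
that a $C^0$ bound on the potential controls all its derivatives. X.~X.~Chen
conjectured the same for cscK metrics, whose equation has order four. Chen and
Cheng \cite{CC} settled the conjecture by proving the two statements below,
which are the analytic basis of their existence theory.

\begin{thm}\label{main}
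Let $\varphi\in\cH$, and suppose that $\omega_\varphi$ is cscK and that
\[
\int_M\log\Big(\frac{\omega_\varphi^n}{\omega_0^n}\Big)\,\omega_\varphi^n\le E.
\]
Then $C^{-1}\omega_0\le\omega_\varphi\le C\omega_0$ and
$\|\varphi\|_{C^k(M,\omega_0)}\le C(k)$ for every $k$, with constants depending
only on $(M,\omega_0)$, $E$ and $k$.
\end{thm}

\begin{cor}\label{maincor}
The same estimates hold with $E$ replaced by an upper bound for
$\|\varphi\|_0=\sup_M|\varphi|$.
\end{cor}

Our purpose is to prove these results in a simpler way. As in \cite{CC}, we
write the cscK equation as the system
\begin{align}
\omega_\varphi^n&=e^F\omega_0^n,\label{eq1}\\
\Dp F&=\tr_\varphi\Ric(\omega_0)-\underline R,\label{eq2}
\end{align}
where the constant $\underline R$ is determined by $[\omega_0]$. The last step
in any proof of Theorem \ref{main} is the following standard fact.

\begin{prop}\label{higher}
Let $\varphi\in\cH$ solve \eqref{eq1}, \eqref{eq2}. If
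$\Lambda^{-1}\omega_0\le\omega_\varphi\le\Lambda\omega_0$ and
$\|\varphi\|_0+\|F\|_{C^1}\le\Lambda$, then $\|\varphi\|_{C^k}$ is bounded in
terms of $(M,\omega_0)$, $\Lambda$ and $k$.
\end{prop}

\begin{proof}
We use the complex Evans--Krylov estimate \cite{Wang}: if $\phi$ is smooth and
strictly plurisubharmonic in $B_1\subset\mathbb C^n$, then bounds for $|\phi|$,
$\Delta\phi$ and $\|\log\det\phi_{i\bar j}\|_{C^1}$ give a bound for
$\|\phi\|_{C^{2,\gamma}(B_{1/2})}$, for some uniform $\gamma\in(0,1)$. Applied
to local potentials of $\omega_\varphi$, it bounds $\varphi$ in $C^{2,\gamma}$.
If $\varphi$ is bounded in $C^{k,\gamma}$ with $k\ge2$, the Schauder estimate
for \eqref{eq2} bounds $F$ in $C^{k,\gamma}$. The Schauder estimate for the
first derivatives of \eqref{eq1} then bounds $\varphi$ in $C^{k+1,\gamma}$.
\end{proof}

The task is therefore to reach the hypotheses of Proposition \ref{higher}. We
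measure $\omega_\varphi$ against the K\"ahler form
$\sigma=\lambda\omega_0-\Ric(\omega_0)$, with $\lambda$ large, and we put
$T=\tr_\varphi\sigma$. The proof runs as follows:
\begin{align*}
\text{entropy bound}
&\ \overset{\text{Theorem \ref{tC0}}}{\Longrightarrow}\
\|\varphi\|_0+\|F\|_0\le C
\ \overset{\text{Theorem \ref{tLp}}}{\Longrightarrow}\
\|T\|_{L^{4n}}\le C\\
&\ \overset{\text{Theorem \ref{tC2}}}{\Longrightarrow}\
T+\|F\|_{C^1}\le C.
\end{align*}
The middle step is an integration by parts. Each of the other two is a single
application of the maximum principle, with a barrier obtained by solving a
Monge--Amp\`ere equation.

Let us compare this with earlier work. The proof in the first version of
\cite{CC} consists of an Alexandrov maximum principle argument with cut-off
functions, a gradient estimate, an inductive $W^{2,p}$ estimate, and a Moser
iteration for a degenerate operator. Several ways around the Alexandrov principle
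have since been found, by Guo--Phong \cite{GP}, by Deruelle--Di Nezza (see
\cite[\S4]{DJL}) and by Li--Wang \cite[Lemma 2.4]{LW}. Integral estimates based
on the Chern--Lu inequality appear in Pan--T\^o--Trusiani \cite{PTT} and
Jubert--Pan \cite{JP}.

The closest work, and the simplest complete proof known to us, is that of
Y.~Liu \cite{Liu}. He bounds a function by following its $L^q$ norms as
$q\to\infty$, through the relative entropies of an associated family of measures.
His second order estimate combines a sharpened Chern--Lu inequality, an
inequality of logarithmic Sobolev type, exponential integrability of
$|\nabla F|^2/\sup\tr_\varphi\omega_0$, and separate arguments for small and large
$q$. None of these is needed here, for two reasons.
\begin{enumerate}
\item With $\sigma$ as reference metric, the function $Z=F+\lambda\varphi$
satisfies $\Dp Z=\mathrm{const}-T$. The term $\nabla\Dp Z$ in Bochner's formula
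is then exactly $-\nabla T$, and the ordinary Chern--Lu inequality absorbs it.
No other third derivative of $\varphi$ has to be estimated.
\item A single $L^p$ bound on $T$ produces a bounded function whose Laplacian is
at least $C^{-1}T^2-T$. With this barrier the second order estimate is read off
at one point, and there is no passage $p\to\infty$.
\end{enumerate}
Liu's theorem is more general than Theorem \ref{main}: it assumes only
$|\Dp F|\le K(1+\tr_\varphi\omega_0)$, and its $C^0$ bound is linear in the
entropy. We do not recover these refinements. Also, like \cite{CC} and unlike
\cite{Liu}, we quote the classical $L^\infty$ estimate for the Monge--Amp\`ere
equation (see Remark \ref{rem}).

Several ingredients are borrowed. The order of the three steps, the auxiliary
Monge--Amp\`ere equation, the function $F+\lambda\varphi$, and the sum of a trace
and a weighted gradient in Lemma \ref{lu} come from \cite{CC}. The function $Q$
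in Section \ref{s5} and its $L^1$ bound come from \cite[Corollary 2.3]{Liu}, and
the identity \eqref{ibp} is the one used in \cite[Lemma 3.2]{Liu}. A rewriting of
\eqref{eq2} in terms of $F-\lambda\varphi$ occurs in \cite[\S4]{Liu}, for a
different purpose. Monge--Amp\`ere barriers for linear inequalities were used by
Guo--Phong--Sturm \cite{GPS} to estimate Green's functions.

Section \ref{s2} sets up the equations and the barrier. In Sections \ref{s3} and
\ref{s4} we assume that $\varphi$ and $F$ are bounded, and we estimate $T$, first
in $L^p$ and then pointwise. Section \ref{s5} derives that assumption from the
entropy bound, which proves Theorem \ref{main}. There we also prove Corollary
\ref{maincor}, without the convexity of the $K$-energy that is used in \cite{CC}.

\section{The volume ratio and the choice of reference metric}\label{s2}

From now on $\varphi\in\cH$ solves \eqref{eq1}, \eqref{eq2}. Gradients and
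pointwise norms are taken with respect to $\omega_\varphi$, and $C^k$ norms with
respect to $\omega_0$. A constant $C$ may vary between occurrences. It depends
only on $(M,\omega_0)$ and on the bounds assumed in the statement being proved.
Numbered constants are fixed.

We use two classical results.
\begin{enumerate}
\item[(A)] (Yau \cite{Yau}, Ko\l odziej \cite{Kol}.) If $h>0$ is smooth and
$\int_Mh\,\omega_0^n=1$, there is $\psi\in\cH$ with $\omega_\psi^n=h\,\omega_0^n$.
Moreover, $\|\psi\|_0$ is bounded in terms of $(M,\omega_0)$ and an upper bound
for $\|h\|_{L^2(\omega_0^n)}$.
\item[(B)] (Tian \cite{Tian}.) There are $\alpha\in(0,1]$ and $A>0$, depending
only on $(M,\omega_0)$, such that $\int_Me^{-\alpha\psi}\omega_0^n\le A$ for all
$\psi\in\cH$.
\end{enumerate}
All our barriers come from the next lemma.

\begin{lem}\label{barrier}
Let $f\ge1$ be smooth and put $\bar f=\int_Mf\,\omega_\varphi^n$. There is
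$\psi\in\cH$ such that
\begin{equation}\label{bar}
\Dp\psi\ge n\,(f/\bar f)^{1/n}-\tr_\varphi\omega_0,
\end{equation}
and $\|\psi\|_0$ is bounded in terms of an upper bound for
$\|fe^F\|_{L^2(\omega_0^n)}$.
\end{lem}

\begin{proof}
Apply (A) to $h=fe^F/\bar f$, noting that $\bar f\ge1$. We have
$\Dp\psi=\tr_\varphi\omega_\psi-\tr_\varphi\omega_0$, and
$\tr_\varphi\omega_\psi\ge n(\omega_\psi^n/\omega_\varphi^n)^{1/n}$ by the
arithmetic--geometric mean inequality.
\end{proof}

Fix $\lambda\ge1$ with
$-(\lambda-1)\omega_0\le\Ric(\omega_0)\le(\lambda-1)\omega_0$, and set
\[
\sigma=\lambda\omega_0-\Ric(\omega_0),\qquad T=\tr_\varphi\sigma,\qquad
Z=F+\lambda\varphi.
\]
Then $\sigma$ is a fixed K\"ahler form with
$\omega_0\le\sigma\le2\lambda\omega_0$. Since
$\Ric(\omega_\varphi)=\Ric(\omega_0)-\ddb F$, we obtain
\begin{align}
\Ric(\omega_\varphi)&=\lambda\omega_\varphi-\sigma-\ddb Z,\label{ric}\\
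\Dp Z&=c-T,\qquad c=n\lambda-\underline R.\label{Z}
\end{align}
Integrating \eqref{Z} shows that $c>0$.

We compute at the centre of holomorphic normal coordinates for $\omega_\varphi$
in which $\sigma_{i\bar j}=a_i\delta_{ij}$. There $T=\sum a_i$,
$\Dp f=\sum f_{i\bar i}$ and $|\nabla f|^2=\sum|f_i|^2$. The following is the
Chern--Lu inequality (see \cite[\S7]{Rub}), whose proof we recall.

\begin{lem}\label{lCL}
There is a constant $C_{2.1}>0$, depending only on $\sigma$, such that
\begin{equation}\label{CL}
\Dp\log T\ge-\frac1T\sum_ia_iZ_{i\bar i}-C_{2.1}T.
\end{equation}
\end{lem}

\begin{proof}
Let $R^\sigma$ be the curvature tensor of $\sigma$, so that
$|R^\sigma_{i\bar ik\bar k}|\le Ca_ia_k$. Differentiating $T$ twice gives
\[
\Dp T=\sum_ia_i\Ric(\omega_\varphi)_{i\bar i}
+\sum_{i,k,l}\frac{|\partial_k\sigma_{i\bar l}|^2}{a_l}
-\sum_{i,k}R^\sigma_{i\bar ik\bar k}.
\]
By \eqref{ric}, the first sum is at least $-T^2-\sum a_iZ_{i\bar i}$. The second
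is at least $|\nabla T|^2/T$, because
$|T_k|^2=|\sum_i\partial_k\sigma_{i\bar i}|^2\le
T\sum_i|\partial_k\sigma_{i\bar i}|^2/a_i$. The third is at most $CT^2$.
\end{proof}

\section{The volume ratio and $L^p$ bound on the trace}\label{s3}

The result of this section is the only integral estimate for $T$ that we need.

\begin{thm}\label{tLp}
For every $p\ge1$, the integral $\int_MT^{p+1}\omega_\varphi^n$ is bounded in
terms of $(M,\omega_0)$, $p$ and an upper bound for $\|\varphi\|_0+\|F\|_0$.
\end{thm}

\begin{proof}
Since $Z$ is bounded, we can choose a uniform constant $K$ so that the bounded
function $\chi=Ke^{-Z}$ satisfies $\chi\ge p+C_{2.1}$. Put $H=\log T+\chi$. By
\eqref{Z},
\begin{equation}\label{chi}
\Dp\chi=\chi\big(|\nabla Z|^2+T-c\big),\qquad (\log T)_i=H_i+\chi Z_i.
\end{equation}

Because $\sigma$ is closed, $\sum_i\partial_i\sigma_{k\bar i}=T_k$. For a smooth
function $\eta$, the divergence theorem for the vector field with components
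$\eta\sum_k\sigma_{k\bar i}Z_{\bar k}$ therefore gives
\begin{equation}\label{ibp}
-\int_M\eta\sum_ia_iZ_{i\bar i}\;\omega_\varphi^n
=\RE\int_M\sum_i(a_i\eta_i+\eta T_i)Z_{\bar i}\;\omega_\varphi^n.
\end{equation}
Take $\eta=e^{pH}/T$ and write $b_i=a_i/T\in(0,1]$. The integrand on the right
is $e^{pH}$ times
\begin{align*}
\RE\sum_i\big(pb_iH_i+(1-b_i)(\log T)_i\big)Z_{\bar i}
&=\RE\sum_i(pb_i+1-b_i)H_iZ_{\bar i}+\chi\sum_i(1-b_i)|Z_i|^2\\
&\ge-p|\nabla H||\nabla Z|.
\end{align*}
Combining this with \eqref{CL} and \eqref{chi}, we find
\begin{align*}
0&=\int_Me^{pH}\big(p|\nabla H|^2+\Dp H\big)\omega_\varphi^n\\
&\ge\int_Me^{pH}\Big(p|\nabla H|^2-p|\nabla H||\nabla Z|+\chi|\nabla Z|^2
+(\chi-C_{2.1})T-c\chi\Big)\omega_\varphi^n\\
&\ge\int_Me^{pH}(T-c\chi)\,\omega_\varphi^n.
\end{align*}
The last line uses $\chi\ge p$ and $\chi-C_{2.1}\ge1$. Now $e^{pH}=T^pe^{p\chi}$
and $\chi$ is bounded, so H\"older's inequality yields
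\[
\int_MT^{p+1}\omega_\varphi^n\le C\int_MT^p\omega_\varphi^n
\le C\Big(\int_MT^{p+1}\omega_\varphi^n\Big)^{\frac p{p+1}}.\qedhere
\]
\end{proof}

\section{Pointwise bound on the metric in terms of the $L^p$ bound}\label{s4}

We now bound the metric and the gradient of the volume ratio together.

\begin{thm}\label{tC2}
There is a constant $C$, depending only on $(M,\omega_0)$ and an upper bound for
$\|\varphi\|_0+\|F\|_0$, such that
$C^{-1}\omega_0\le\omega_\varphi\le C\omega_0$ and $\|F\|_{C^1}\le C$.
\end{thm}

Set
\[
W=|\nabla Z|^2,\qquad u=e^{Z/2}W+T.
\]

\begin{lem}\label{lu}
We have $\Dp u\ge-C_{4.1}Tu$, where $C_{4.1}$ depends only on $(M,\omega_0)$ and
an upper bound for $\|Z\|_0$.
\end{lem}

\begin{proof}
Write $S^2=\sum|Z_{i\bar j}|^2$ with $S\ge0$. By Bochner's formula, \eqref{ric}
and \eqref{Z},
\[
\Dp W=\sum|Z_{ij}|^2+S^2+\lambda W-\sum a_i|Z_i|^2
-\sum Z_{i\bar j}Z_{\bar i}Z_j-2\RE\sum T_iZ_{\bar i}.
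\]
We also have
\[
\RE\sum W_iZ_{\bar i}
=\RE\sum Z_{ij}Z_{\bar i}Z_{\bar j}+\sum Z_{i\bar j}Z_{\bar i}Z_j.
\]
The terms $\sum Z_{i\bar j}Z_{\bar i}Z_j$ cancel when we add these, and so
\begin{align*}
e^{-Z/2}\Dp(e^{Z/2}W)
&=\Dp W+\RE\sum W_iZ_{\bar i}+\tfrac14W^2+\tfrac12(c-T)W\\
&\ge\sum\big|Z_{ij}+\tfrac12Z_iZ_j\big|^2+S^2-\tfrac32TW-2|\nabla T||\nabla Z|.
\end{align*}
On the other hand, \eqref{CL} gives
\[
\Dp T\ge\frac{|\nabla T|^2}{T}-TS-C_{2.1}T^2.
\]
Each inequality supplies the positive term that the other one needs:
\[
2e^{Z/2}|\nabla T||\nabla Z|\le\frac{|\nabla T|^2}T+e^ZTW,\qquad
TS\le e^{Z/2}S^2+e^{-Z/2}T^2.
\]
Hence
$\Dp u\ge-\big(\tfrac32+e^{Z/2}\big)Te^{Z/2}W-\big(C_{2.1}+e^{-Z/2}\big)T^2
\ge-C_{4.1}Tu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC2}]
Apply Lemma \ref{barrier} with $f=1+T^{2n}$. By Theorem \ref{tLp} with $p=4n-1$,
both $\bar f$ and $\|fe^F\|_{L^2(\omega_0^n)}$ are bounded. Since
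$\tr_\varphi\omega_0\le T$, we obtain $\psi$ with
\[
-C\le\psi\le0,\qquad \Dp\psi\ge C^{-1}T^2-T.
\]
Let $v=1+\|Z\|_0^2-Z^2-\psi$. Then $1\le v\le C$. As
$\Dp(Z^2)=2W+2Z(c-T)$, we have
\begin{equation}\label{v}
\Dp v\le-2W-C^{-1}T^2+C(1+T).
\end{equation}

Let $u/v$ attain its maximum $m>0$ at $x_0$. The function $u-mv$ is nonpositive
and vanishes at $x_0$. Therefore, at $x_0$,
\[
m\,\Dp v\ge\Dp u\ge-C_{4.1}Tu=-m\,C_{4.1}Tv.
\]
Dividing by $m$ and using \eqref{v}, we get $2W+C^{-1}T^2\le C(1+T)$ at $x_0$.
This bounds $T(x_0)$ and then $W(x_0)$. Thus $m\le C$, and $u\le mv\le C$ on $M$.

The bound on $T$ gives $\omega_\varphi\ge C^{-1}\omega_0$. Together with
\eqref{eq1} and the bound on $F$, it gives $\omega_\varphi\le C\omega_0$. The
bound on $W$ now shows that $\|Z\|_{C^1}\le C$. Finally, $\varphi$ and
$\Delta_{\omega_0}\varphi$ are bounded, so $\|\varphi\|_{C^1}\le C$ by linear
elliptic theory. Hence $F=Z-\lambda\varphi$ is bounded in $C^1$.
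\end{proof}

\section{The entropy and $C^0$ bounds on the potential and the volume
ratio}\label{s5}

It remains to bound $\varphi$ and $F$.

\begin{thm}\label{tC0}
If $\int_MF\,\omega_\varphi^n\le E$, then $\|\varphi\|_0+\|F\|_0$ is bounded in
terms of $(M,\omega_0)$ and $E$.
\end{thm}

Following \cite{Liu}, we treat both functions at once by setting
\[
Q=\sqrt{1+F^2}-\lambda\varphi.
\]
Then $Q\ge1$ and $Q\ge|F|+|\varphi|$. The function $\sqrt{1+t^2}$ is convex and
has slope at most $1$ in absolute value. Also
$|\Dp F|\le(\lambda-1)\tr_\varphi\omega_0+|\underline R|$ and
$\Dp\varphi=n-\tr_\varphi\omega_0$. Therefore
\begin{equation}\label{Q}
\Dp Q\ge\tr_\varphi\omega_0-C_{5.1},\qquad C_{5.1}=n\lambda+|\underline R|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tC0}]
Since $te^t\ge-1/e$, we have $\int_M|F|\,\omega_\varphi^n\le E+2/e$. Integrating
$-\alpha\varphi\le F+e^{-\alpha\varphi-F}$ and using (B), we have
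$\int_M(-\alpha\varphi)\,\omega_\varphi^n\le E+A$. So
$\bar Q=\int_MQ\,\omega_\varphi^n\le C$.

Let $\psi$ be given by Lemma \ref{barrier} with $f=Q$, and let $\eps=\alpha/4$.
By \eqref{bar} and \eqref{Q},
\[
\Dp(Q+\eps\psi)\ge\eps n\,(Q/\bar Q)^{1/n}-C_{5.1}.
\]
Thus $Q\le C$ at a maximum point of $Q+\eps\psi$. As $\psi\le0$, it follows that
\begin{equation}\label{Qpsi}
Q\le C-\eps\psi\quad\text{on }M.
\end{equation}
Consequently $(Qe^F)^2\le e^{4Q}\le Ce^{-\alpha\psi}$, and (B) bounds
$\|Qe^F\|_{L^2(\omega_0^n)}$. By Lemma \ref{barrier}, $\psi$ is bounded. By
\eqref{Qpsi}, so is $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{tC0}, Theorem \ref{tC2} and Proposition \ref{higher} in turn.
\end{proof}

\begin{rem}\label{rem}
The exponent $2$ in (A) can be replaced by any fixed finite $q\ge2$, by taking
$\eps=\alpha/(2q)$ above and $p=2nq-1$ in Section \ref{s4}. So the strength of
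Ko\l odziej's theorem is not needed. The estimate for $q>n$ suffices, and it comes
out of the usual proof of the $C^0$ bound in Yau's theorem.
\end{rem}

Corollary \ref{maincor} follows from Theorem \ref{main} and the next proposition.

\begin{prop}\label{converse}
The entropy $\int_MF\,\omega_\varphi^n$ is bounded above in terms of
$(M,\omega_0)$ and an upper bound for $\|\varphi\|_0$.
\end{prop}

\begin{proof}
We first recall the lower bound for $F$ from \cite{HZ,CC}. At a minimum point of
$Z$, equation \eqref{Z} gives $ne^{-F/n}\le\tr_\varphi\omega_0\le T\le c$. Hence
$F\ge Z\ge-C$ on $M$. The set $\{F\ge1\}$ has $\omega_0^n$-measure at most $1/e$,
and therefore
\[
\delta:=\int_{\{F<1\}}\omega_\varphi^n\ge C^{-1}.
\]

Choose a smooth function $\theta:\mathbb R\to[1,2]$ equal to $1$ on $(-\infty,1]$
and to $2$ on $[2,\infty)$. Apply Lemma \ref{barrier} with $f=\theta(F)$. Then
$\bar f\le2-\delta$, so on the set $\{F\ge2\}$ we have
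\[
\Dp(\psi-\varphi)\ge n(1-\delta/2)^{-1/n}-n\ge\delta/2.
\]
Let $N=2(C_{5.1}+1)/\delta$. By \eqref{Q}, the function $Q+N(\psi-\varphi)$ has
positive Laplacian on $\{F\ge2\}$. Its maximum is thus attained where
$-C\le F<2$, and is at most $C$. It follows that $F\le Q\le C-N\psi$ on $M$.

It remains to bound $\int_M(-\psi)\,\omega_\varphi^n$. This is the
Chern--Levine--Nirenberg inequality: integrating by parts and using (B),
\begin{align*}
\int_M(-\psi)\,\omega_\varphi^n
&=\int_M(-\psi)\,\omega_0^n+\sum_{k=0}^{n-1}\int_M(-\varphi)\,
(\omega_\psi-\omega_0)\wedge\omega_\varphi^k\wedge\omega_0^{n-1-k}\\
&\le A/\alpha+n\|\varphi\|_0.\qedhere
\end{align*}
\end{proof}

The equivalences in \cite[Theorem 1.2]{CC} follow as well. A bound on
$|\nabla\varphi|_{\omega_0}$ bounds $\|\varphi\|_0$. An upper bound on
$n+\Delta_{\omega_0}\varphi$ gives one on $F$, and hence on the entropy. Each of
these bounds therefore implies the conclusion of Theorem \ref{main}, which in turn
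implies all of them, together with a lower bound on $F$.

\end{document}
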